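\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\T}{{\bf T}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\e}{{\bf e}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\bb}{{\bf b}}
\newcommand{\mm}{\bm\mu}
\newcommand{\A}{\boldsymbol{\mathcal A}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

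\begin{document}

\title[Sharp thresholds for invariant measures of Kolmogorov systems]
{Sharp thresholds for invariant measures of systems of Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Systems of Kolmogorov equations, unbounded coefficients, Lyapunov functions,
systems of invariant measures, asymptotic behaviour.}
\subjclass[2020]{35B40, 35K45, 37L40, 47D06.}

\begin{abstract}
We extend Has'minskii's criterion for the existence of invariant measures to systems of
Kolmogorov equations coupled through the first-order terms. No derivative of the coefficients
is involved. For every space dimension and every number of equations, we find the exact size of
the coupling, relative to the constant in the Lyapunov inequality, at which existence breaks
down. We also obtain optimal thresholds for the classification of the invariant measures by
their moments and for exponential convergence to equilibrium.
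\end{abstract}

\maketitle

\section{Introduction}
In this paper we ask when there is a nontrivial family $\mm=(\mu_1,\ldots,\mu_m)$ of finite
signed Borel measures on $\Rd$ such that
\begin{equation}\label{inv}
\sum_{j=1}^m\int_{\Rd}(\T(t)\f)_j\,d\mu_j=\sum_{j=1}^m\int_{\Rd}f_j\,d\mu_j,
\qquad t>0,\ \f\in C_b(\Rd;\Rm),
\end{equation}
where $\T(t)$ is the semigroup associated with the operator
\begin{equation}\label{op}
\A\uu=\cA\uu+\sum_{k=1}^dB_kD_k\uu,\qquad \cA={\rm Tr}(QD^2)+\langle\bb,\nabla\rangle .
\end{equation}
The scalar operator $\cA$ acts on each component, the $B_k$ are $m\times m$ matrices, and all
the coefficients may be unbounded. Such a family is called a \emph{system of invariant measures}.

For a single equation the answer is classical. By Has'minskii's theorem (see \cite{Has} and
\cite[Chapter 9]{Lor}), an invariant probability measure exists as soon as the operator maps some
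function which blows up at infinity into a function which tends to $-\infty$. The usual proof
takes a limit of time averages of the semigroup, and relies on its positivity and contractivity.

For systems both properties are lost in general. Couplings through a potential, which are
compatible with positivity, are studied in \cite{AAL2,AdL,AnL,GGK}. For first-order couplings,
the only existence theorem we know is due to Addona, Angiuli and Lorenzi \cite{AAL}. They assume
the Lyapunov inequality
\begin{equation}\label{lyap}
\cA\varphi\le a_*-c_*\varphi,\qquad c_*>0,\quad 1\le\varphi\in C^2(\Rd),\quad
\lim_{|x|\to\infty}\varphi(x)=+\infty,
\end{equation}
two growth conditions on the matrices $B_k$, and a dissipativity condition. The last one involves
the first derivatives of $Q$, $\bb$ and $B_k$, and it must hold at every point of $\Rd$. It gives
gradient estimates, which make the time averages converge. In this way they construct $m$ systems
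of invariant measures, show that these span all the systems having a certain finite moment, and
prove that they describe the limit of $\T(t)\f$ as $t\to+\infty$.

We show that existence does not depend on gradient estimates, nor on the behaviour of the
coefficients in bounded sets. Theorem \ref{thm-has} is a version of Has'minskii's theorem for
\eqref{op}. It provides $m$ linearly independent systems, and for $m=1$ its hypothesis is the
classical one. To describe its consequences, let $Q^{-1}=(q^{hk})$ and measure the coupling by
\begin{equation}\label{kappa}
\kappa(x)^2=\max_{\omega\in\Rm,\,|\omega|=1}\ \sum_{h,k=1}^dq^{hk}(x)
\langle B_h(x)^*\omega,B_k(x)^*\omega\rangle,\qquad
\kappa_\infty=\limsup_{|x|\to\infty}\kappa(x).
\end{equation}
Our main result (Theorems \ref{thm-main} and \ref{thm-sharp}) is that, under \eqref{lyap},
there are at least $m$ linearly independent systems of invariant measures whenever
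\begin{equation}\label{threshold}
\kappa_\infty^2<\tau(d,m)\,c_*,\qquad
\tau(d,m)=\begin{cases}4,& d=1\text{ or }m=1,\\ 2,& d\ge2\text{ and }m\ge2,\end{cases}
\end{equation}
and that this is optimal for every $d$ and $m$: there are operators with
$\sup\kappa^2=\tau(d,m)c_*$ whose only system of invariant measures is zero. The hypotheses of
\cite{AAL} imply \eqref{threshold}, even when two of the five are dropped
(Proposition \ref{prop-AAL}).

We then turn to the other two conclusions of \cite{AAL} recalled above. Let $\kappa_\infty^2<2c_*$ and
$\theta_0=\kappa_\infty^2/(4c_*)$. The systems which integrate $\varphi^\theta$ form a
finite-dimensional space, and this space is the same for all $\theta\in(\theta_0,1-\theta_0)$
(Theorem \ref{thm-class}). The moment condition cannot be removed, even under the hypotheses of
\cite{AAL}, and $\theta_0$ cannot be multiplied by any constant smaller than one
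(Example \ref{ex-moment}). Theorem \ref{thm-conv} gives a necessary and sufficient condition for
exponential convergence to equilibrium. It holds under the hypotheses of \cite{AAL}. It also holds
if $\sup\kappa^2$ is smaller than the Poincar\'e constant $\lambda_1$ of $\cA$
(Theorem \ref{thm-gap}), and it can fail when $\sup\kappa^2=\lambda_1$ (Example \ref{ex-sphere}).
We do not study the long-time behaviour under the sole hypothesis of Theorem \ref{thm-has}.

Under \eqref{threshold} the time averages of $\T(t)$ may diverge exponentially, so a different
construction is needed. We reduce the problem to a compact set, as Has'minskii does, and replace
positivity by the Fredholm alternative: the constants are $m$ fixed points of a compact operator,
so its adjoint has $m$ fixed points too. The scalar operators which control $|\uu|$ come from
the maximum modulus principle of Kresin and Maz'ya \cite{KM}, and were applied to unbounded
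coefficients in \cite{AALT}. The passage from Lyapunov functions to quasi-compactness is well
known for positive kernels \cite{Wu,Vil}. So is the passage from Poincar\'e inequalities to
Lyapunov functions \cite{CGZ}.

Section \ref{sect-2} contains the assumptions, the comparison principles and the construction of
the semigroup. In Section \ref{sect-3} we construct and classify the systems of invariant measures
and study the asymptotic behaviour. Section \ref{sect-4} shows that the thresholds are optimal.
The classical results we use are stated in Appendix \ref{app}.

\subsection*{Notation}
Bold letters denote vector-valued objects, and $\e_1,\ldots,\e_m$ is the standard basis of $\Rm$.
We write $C_b$, $C_c^\infty$ for $C_b(\Rd;\Rm)$, $C_c^\infty(\Rd;\Rm)$, and
$\|\f\|_\infty=\sup|\f|$. The ball of radius $R$ centred at the origin is $\Omega_R$. We set
$\langle\mm,\f\rangle=\sum_j\int f_jd\mu_j$, $|\mm|=\sum_j|\mu_j|$ and
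$\Gamma(\uu)=\sum_{h,k}q_{hk}\langle D_h\uu,D_k\uu\rangle$. For a continuous function $W\ge1$
which blows up at infinity, $X_W$ is the space of continuous $\f:\Rd\to\Rm$ such that $\f/W$
vanishes at infinity, with the norm $\|\f\|_W=\sup|\f|/W$. It contains $C_b$, the subspace
$C_c^\infty$ is dense, and the dual space consists of the measures $\mm$ with
$\int Wd|\mm|<\infty$. The letter $C$ denotes constants which may change at each occurrence.
Results of \cite{AAL} are numbered as in its arXiv version.

\section{Assumptions, preliminary results and comparison principles}\label{sect-2}

\subsection{Assumptions and preliminary results}
For a unit vector $\omega\in\Rm$, split $B_k^*\omega=a_{\omega,k}\,\omega+\pi_{\omega,k}$ with
$\pi_{\omega,k}\perp\omega$. Set $a_\omega=(a_{\omega,1},\ldots,a_{\omega,d})$ and
\begin{gather*}
V_\omega=\frac14\sum_{h,k=1}^dq^{hk}\langle\pi_{\omega,h},\pi_{\omega,k}\rangle,\qquad
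\cL_\omega Z=\cA Z+\langle a_\omega,\nabla Z\rangle+V_\omega Z,\\
(\cF Z)(x)=\max_{|\omega|=1}(\cL_\omega Z)(x).
\end{gather*}
The operator $\cF$ acts on scalar functions. It is subadditive and positively homogeneous. If
$m=1$, then $V_\omega=0$ and $\cF=\A$. Note also that
\begin{equation}\label{split}
\kappa^2=\max_{|\omega|=1}\big(|Q^{-1/2}a_\omega|^2+4V_\omega\big).
\end{equation}

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm(i)]
\item The entries of $Q$, $\bb$ and $B_k$ belong to $C^\alpha_{\rm loc}(\Rd)$ for some
$\alpha\in(0,1)$, and $Q(x)$ is symmetric and positive definite for every $x$;
\item $\beta:=\sup\{V_\omega(x):x\in\Rd,\ |\omega|=1\}<\infty$;
\item there are $\Lambda\ge0$ and $1\le W\in C^2(\Rd)$, blowing up at infinity, such that
$\cF W\le\Lambda W$.
\end{enumerate}
\end{hyp}

Condition (i) is always in force. Conditions (ii) and (iii) only serve to define the semigroup.
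Invariant measures will come from one of the conditions
\begin{gather}
\lim_{|x|\to\infty}(\cF W)(x)=-\infty,\tag{H}\label{H}\\
c_W:=-\limsup_{|x|\to\infty}\frac{(\cF W)(x)}{W(x)}>0.\tag{E}\label{E}
\end{gather}
Clearly \eqref{E} implies \eqref{H}.

\begin{lemm}\label{lem-power}
Assume \eqref{lyap} and $\kappa_\infty<\infty$. Set $\theta_0=\kappa_\infty^2/(4c_*)$ and
$W=\varphi^\theta$, where $\theta\in(0,1)$. Then Hypotheses \ref{hyp} hold, with
$\beta\le\frac14\sup\kappa^2$. Condition \eqref{E} holds if $\theta_0<\theta<1-\theta_0$, and also
if $m=1$ and $\theta<1-\theta_0$. For $\theta=\frac12$ we have
$c_W\ge\frac12c_*-\frac14\kappa_\infty^2$.
\end{lemm}

\begin{proof}
Put $G=\Gamma(\log\varphi)^{1/2}$. Then
\[
\frac{\cL_\omega W}{W}
\le\theta\frac{\cA\varphi}{\varphi}-\theta(1-\theta)G^2+\theta|Q^{-1/2}a_\omega|G+V_\omega
\le\theta\frac{\cA\varphi}{\varphi}+\frac{\theta|Q^{-1/2}a_\omega|^2}{4(1-\theta)}+V_\omega .
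\]
By \eqref{split}, the last two terms add up to at most
$\frac14\kappa^2\max\{1,\theta/(1-\theta)\}$. If $m=1$, they add up to at most
$\frac14\kappa^2\theta/(1-\theta)$. Since $\kappa$ is bounded and
$\limsup\cA\varphi/\varphi\le-c_*$, all the assertions follow.
\end{proof}

\begin{example}
Let $Q=I$ and $\bb(x)=-x(1+|x|^2)^r$ with $r>-\frac12$. For $\varphi=\exp\sqrt{1+|x|^2}$ the ratio
$\cA\varphi/\varphi$ tends to $-\infty$, so \eqref{lyap} holds with every $c_*$. Thus
\eqref{threshold} is satisfied by all bounded, locally H\"older continuous matrices $B_k$, however
large or oscillating.
\end{example}

We now compare our assumptions with \cite[Hypotheses 2.1]{AAL}. Let $\lambda_Q$ be the least
eigenvalue of $Q$, let $k=\max_{i,j,h}|D_hq_{ij}|$, and let $\Lambda_{J\bb}$ be an upper bound for
the quadratic form of the Jacobian matrix of $\bb$. Those hypotheses read as follows.
\begin{enumerate}[\rm(S1)]
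\item $Q\in C^{1+\alpha}_{\rm loc}$ and $\inf\lambda_Q>0$.
\item $\bb,B_i\in C^{1+\alpha}_{\rm loc}$, and the entries of the $B_i$ are bounded in modulus by
a function $\psi$ with $\xi:=\sup\psi\lambda_Q^{-1/2}<\infty$.
\item Condition \eqref{lyap} holds.
\item For some $p_0\in(1,2]$,
\[
\sigma_{p_0}:=\sup_{\Rd}\bigg[\Lambda_{J\bb}+\Big(\sum_{i,j}|D_jB_i|^2\Big)^{1/2}
+\frac{d\,(m\xi+dk\lambda_Q^{-1/2})^2}{4(p_0-1)}\bigg]<0 .
\]
\item $\psi^\gamma\le C\varphi$ for some $\gamma>2$.
\end{enumerate}
If $\xi=0$ the system is uncoupled, and \eqref{threshold} is immediate from (S3). Otherwise (S3)
and (S5) are not needed.

\begin{prop}\label{prop-AAL}
Assume {\rm(S1)}, {\rm(S2)} and {\rm(S4)} with $\xi>0$, and set $\kappa_0=\sqrt d\,m\xi$. Then
$\kappa\le\kappa_0$, and \eqref{lyap} holds with $\varphi=1+|x|^2$ and any
$c_*<\frac12\kappa_0^2+2|\sigma_{p_0}|$. In particular, \eqref{threshold} holds, and so does
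\eqref{E} with $W=\sqrt{1+|x|^2}$ and $c_W\ge|\sigma_{p_0}|$.
\end{prop}

\begin{proof}
We have $\kappa^2\le\lambda_Q^{-1}dm^2\psi^2\le\kappa_0^2$. Put $S=\sqrt Q$ and
$h=\frac12d^{3/2}k\lambda_Q^{-1/2}$, and use Hilbert--Schmidt norms. For a unit vector $e$, write
$S\,D_eS+D_eS\,S=D_eQ$ in an eigenbasis of $Q$. This gives
$|D_eS|\le\frac12\lambda_Q^{-1/2}|D_eQ|\le h$. Hence $|S(x)|\le|S(0)|+|x|H$, where
$H=\int_0^1h(sx)\,ds$. By (S4), $\Lambda_{J\bb}\le\sigma_{p_0}-(\kappa_0/2+h)^2$. Integrating along
the segment from $0$ to $x$ and using Jensen's inequality, we get
\[
\tfrac12\cA\varphi=|S|^2+\langle\bb,x\rangle
\le(|S(0)|+|x|H)^2+|\bb(0)||x|+\big(\sigma_{p_0}-(\kappa_0/2+H)^2\big)|x|^2 .
\]
The terms containing $H$ add up to $|x|H(2|S(0)|-\kappa_0|x|)$, which is nonpositive for large
$|x|$. So $\limsup\cA\varphi/\varphi\le2\sigma_{p_0}-\kappa_0^2/2$. The rest follows from
Lemma \ref{lem-power}.
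\end{proof}

\subsection{Comparison principles and the semigroup}
In the rest of this section and in Section \ref{sect-3} we assume Hypotheses \ref{hyp}.

\begin{lemm}\label{lem-comp}
Let $\chi\ge0$ be a continuous function.
\begin{enumerate}[\rm(i)]
\item Let $\Omega$ be a ball, $M\ge0$, and let $\uu$ and $Z>0$ be of class $C^2$ in
$\overline\Omega$, with $\chi Z-\cF Z>0$. If $|\chi\uu-\A\uu|\le M(\chi Z-\cF Z)$ in $\Omega$ and
$|\uu|\le MZ$ on $\partial\Omega$, then $|\uu|\le MZ$ in $\Omega$.
\item Let $\Omega$ be a ball or $\Rd$. Let $\uu$ and $Z\ge0$ be continuous in
$[0,t_1]\times\overline\Omega$ and of class $C^{1,2}$ in $(0,t_1]\times\Omega$, with $\uu$ bounded.
If
\[
|D_t\uu-\A\uu+\chi\uu|\le D_tZ-\cF Z+\chi Z\quad\text{in }(0,t_1]\times\Omega
\]
and $|\uu|\le Z$ on the parabolic boundary, then $|\uu|\le Z$ everywhere.
\end{enumerate}
\end{lemm}

\begin{proof}
Where $\uu\ne0$, write $\uu=|\uu|\bm\omega$. Since $D_k\bm\omega\perp\bm\omega$, we have
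\[
\langle\A\uu,\bm\omega\rangle=\cA|\uu|+\langle a_{\bm\omega},\nabla|\uu|\rangle
+|\uu|\Big(\sum_k\langle\pi_{\bm\omega,k},D_k\bm\omega\rangle-\Gamma(\bm\omega)\Big)
\le\cL_{\bm\omega}|\uu| .
\]
Therefore, if $|\uu|\le Z$ near a point $x_0$ and $|\uu(x_0)|=Z(x_0)>0$, then
\begin{equation}\label{touch}
\langle\A\uu,\bm\omega\rangle\le\cF Z\quad\text{at }x_0 .
\end{equation}

(i) If the maximum $M'$ of $|\uu|/Z$ exceeded $M$, it would be attained inside $\Omega$. There
\eqref{touch} would give $\langle\chi\uu-\A\uu,\bm\omega\rangle\ge M'(\chi Z-\cF Z)$, against
the assumption.

(ii) The function $Z_\eps=Z+\eps e^{(\Lambda+1)t}W$ satisfies the assumptions with strict
inequalities. The set $\{|\uu|\ge Z_\eps\}$ is compact and does not meet the parabolic boundary.
Suppose it is not empty, and take one of its points with the least $t$. There $|\uu|=Z_\eps$ and
$D_t|\uu|\ge D_tZ_\eps$, so \eqref{touch} gives
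$\langle D_t\uu-\A\uu+\chi\uu,\bm\omega\rangle\ge D_tZ_\eps-\cF Z_\eps+\chi Z_\eps$. This is a
contradiction. Now let $\eps\to0$.
\end{proof}

\begin{prop}\label{prop-sg}
Let $0\le\chi\in C_c^\infty(\Rd)$. There is a strongly continuous semigroup $\T_\chi(t)$ on $X_W$
such that $\T_\chi(\cdot)\f$ is a classical solution of $D_t\uu=\A\uu-\chi\uu$, $\uu(0)=\f$.
If $\f\in C_b$, this is the only classical solution which is bounded on bounded time intervals, and
$\|\T_\chi(t)\f\|_\infty\le e^{\beta t}\|\f\|_\infty$. If $\cF W-\chi W\le\Lambda'W$ for some
$\Lambda'\in\R$, then $\|\T_\chi(t)\f\|_W\le e^{\Lambda't}\|\f\|_W$ for $\f\in X_W$.
\end{prop}

\begin{proof}
Let $\f\in C_c^\infty$, and for large $n$ let $\uu_n$ solve the problem in $\Omega_n$ with zero
boundary values. Lemma \ref{lem-comp}(ii) gives $|\uu_n|\le e^{\beta t}\|\f\|_\infty$ and
$|\uu_n|\le e^{\Lambda't}\|\f\|_WW$. For $n'>n$ it also gives
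\begin{equation}\label{cauchy}
|\uu_n-\uu_{n'}|\le Ce^{\Lambda t}\,W\big/\min_{\partial\Omega_n}W
\quad\text{in }[0,t_1]\times\Omega_n,
\end{equation}
with $C$ independent of $n$ and $n'$. So $(\uu_n)$ converges locally uniformly. By the interior
estimates, the limit is a classical solution. Being continuous, and bounded on bounded time
intervals, it is a continuous function of $t$ with values in $X_W$. Uniqueness follows from
Lemma \ref{lem-comp}(ii). We extend the solution operator to $X_W$ by density. The bound in the
sup-norm persists, since any $\f\in C_b$ is the limit in $X_W$ of functions $\f_n\in C_c^\infty$
with $\|\f_n\|_\infty\le\|\f\|_\infty$. The semigroup law follows from uniqueness.
\end{proof}

We set $\T(t)=\T_0(t)$. Its restriction to $C_b$ does not depend on $W$, and under (S1)--(S3) it is
the semigroup of \cite{AALT,AAL}. Constant functions are fixed by $\T(t)$. Let
\[
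\bm D=\{\uu\in C_b\cap C^{2+\alpha}_{\rm loc}:\A\uu\in C_b\}.
\]
For $\f\in C_b$ and $0<\eps<t$ we have
\begin{equation}\label{average}
\int_\eps^t\T(s)\f\,ds\in\bm D,\qquad \A\int_\eps^t\T(s)\f\,ds=\T(t)\f-\T(\eps)\f .
\end{equation}
If $\f=\A\uu$ with $\uu\in\bm D$, the interior elliptic estimates allow us to take $\eps=0$. Then
$\uu+\int_0^t\T(s)\A\uu\,ds$ is a classical solution of the Cauchy problem with datum $\uu$, whence
\begin{equation}\label{dynkin}
\T(t)\uu=\uu+\int_0^t\T(s)\A\uu\,ds,\qquad\uu\in\bm D .
\end{equation}

\section{Systems of invariant measures}\label{sect-3}

\begin{defi}
We denote by $\cI$ the vector space of all families $\mm$ of $m$ finite signed Borel measures which
satisfy \eqref{inv}. We denote by $\cI_W$ the subspace of those with $\int Wd|\mm|<\infty$.
\end{defi}

The first part of the next proposition is the analogue of \cite[Proposition 3.2]{AAL}.

\begin{prop}\label{prop-char}
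A family $\mm$ of finite measures belongs to $\cI$ if and only if $\langle\mm,\A\uu\rangle=0$ for
all $\uu\in\bm D$. Every $\mm\in\cI$ is absolutely continuous with respect to the Lebesgue measure.
\end{prop}

\begin{proof}
If $\mm\in\cI$, then \eqref{dynkin} gives $0=t\langle\mm,\A\uu\rangle$. Conversely, by
\eqref{average} the condition implies $\langle\mm,\T(t)\f\rangle=\langle\mm,\T(\eps)\f\rangle$, and
we let $\eps\to0$ by dominated convergence.

Now let $\mm\in\cI$, $p>d$, and let $\f\in C_c^\infty$ be supported in $\Omega_R$. By
Lemma \ref{lem-comp}(i) with $Z=1$, the Dirichlet problem $(\beta+1)\uu-\A\uu=\f$ in $\Omega_{R+1}$
has a unique solution, and $\|\uu\|_{C^1}\le C_R\|\f\|_{L^p}$. Take
$\zeta\in C_c^\infty(\Omega_{R+1})$ equal to $1$ on $\Omega_R$. Then $\zeta\uu\in\bm D$ and
$\|\A(\zeta\uu)+\f\|_\infty\le C_R\|\uu\|_{C^1}$. Hence
$|\langle\mm,\f\rangle|\le C_R\|\f\|_{L^p}$, and $\mm$ has a density.
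\end{proof}

We can now prove Has'minskii's theorem for systems.

\begin{thm}\label{thm-has}
If \eqref{H} holds, there are $m$ linearly independent systems of invariant measures, each
satisfying $\int|\cF W|\,d|\mm|<\infty$.
\end{thm}

\begin{proof}
We proceed in three steps.

\emph{Step 1.} We construct a Green operator. Choose $0\le\chi\in C_c^\infty(\Rd)$ such that
$h:=\chi W-\cF W\ge1$ in $\Rd$, and a closed ball $K$ whose interior contains the support of
$\chi$. By \eqref{H}, $h$ blows up at infinity, so $C_b\subset X_h$. For a locally
$\alpha$-H\"older function $\f\in X_h$, let $G_n\f$ be the solution of
\[
\chi\uu-\A\uu=\f\ \text{ in }\Omega_n,\qquad\uu=0\ \text{ on }\partial\Omega_n .
\]
By Lemma \ref{lem-comp}(i) this solution exists, it is unique, and $|G_n\f|\le\|\f\|_hW$. The
interior estimates then give $\|G_n\f\|_{C^1(K)}\le C\|\f\|_h$ for all large $n$, with $C$
independent of $n$. Extend $G_n$ to $X_h$ by density. Since $X_h$ is separable, a subsequence of the
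operators $\f\mapsto(G_n\f)|_K$ converges strongly to an operator $G:X_h\to C(K;\Rm)$. This operator
is compact by the Arzel\`a--Ascoli theorem.

Let $\uu\in\bm D$ and $\f=\chi\uu-\A\uu$. The difference $G_n\f-\uu$ solves the homogeneous equation
and equals $-\uu$ on $\partial\Omega_n$. By Lemma \ref{lem-comp}(i), its modulus is at most
$\|\uu\|_\infty W/\min_{\partial\Omega_n}W$. Letting $n\to\infty$, we obtain
\begin{equation}\label{green}
G(\chi\uu-\A\uu)=\uu|_K,\qquad\uu\in\bm D .
\end{equation}

\emph{Step 2.} The operator $S\vv=G(\chi\vv)$ is compact on $C(K;\Rm)$. By \eqref{green} it fixes
the constant functions. The Riesz--Schauder theorem yields
\[
\dim\ker(I-S^*)=\dim\ker(I-S)\ge m .
\]

\emph{Step 3.} Given $\bm\nu\in\ker(I-S^*)$, set $\mm=G^*\bm\nu\in X_h^*$. This is a measure with
$\int h\,d|\mm|<\infty$. For $\vv\in C(K;\Rm)$ we have
$\langle\mm,\chi\vv\rangle=\langle\bm\nu,S\vv\rangle=\langle\bm\nu,\vv\rangle$. So $\bm\nu=\chi\mm$,
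and the map $\bm\nu\mapsto\mm$ is injective. Finally, for $\uu\in\bm D$, formula \eqref{green} gives
\[
\langle\mm,\chi\uu-\A\uu\rangle=\langle\bm\nu,\uu\rangle=\langle\mm,\chi\uu\rangle .
\]
Thus $\langle\mm,\A\uu\rangle=0$, and $\mm\in\cI$ by Proposition \ref{prop-char}.
\end{proof}

\begin{thm}\label{thm-main}
Assume \eqref{lyap} and $\kappa_\infty^2<\tau(d,m)c_*$. Then $\dim\cI\ge m$. If $d=1$, then
$\dim\cI=m$.
\end{thm}

\begin{proof}
If $\kappa_\infty^2<2c_*$, or if $m=1$, then Lemma \ref{lem-power} provides a function $W$ which
satisfies \eqref{E}, and Theorem \ref{thm-has} applies. It remains to treat $d=1$. We write
$\A\uu=q\uu''+(b+B)\uu'$, so that $\|B\|=\kappa\sqrt q$.

\emph{Step 1.} Every smooth $\uu$ with $\uu'\in C_c^\infty$ belongs to $\bm D$. So, by
Proposition \ref{prop-char}, the density $\bm\rho$ of any element of $\cI$ solves
\begin{equation}\label{ode}
(q\bm\rho)'=(b+B^*)\bm\rho .
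\end{equation}
Hence $\dim\cI\le m$. If equality holds, every solution of \eqref{ode} is integrable and invariant.

\emph{Step 2.} Take a locally H\"older scalar function $\bar B$ equal to
${\rm sgn}(x)\kappa\sqrt q$ for $|x|\ge1$. The case $m=1$ of the theorem applies to
$\cA+\bar BD_x$. By Step 1, the function
\[
\bar\rho(x)=\frac1{q(x)}\exp\int_0^x\frac{b+\bar B}{q}\,ds
\]
is integrable. Now let $\bm\rho$ be any solution of \eqref{ode}. Replace $B$ by $\zeta_nB$, where
$0\le\zeta_n\le1$ is a cut-off function equal to $1$ on $[-n,n]$. Let $\T^{(n)}(t)$ be the new
semigroup, and let $\bm\rho_n$ solve the new equation \eqref{ode} with $\bm\rho_n(0)=\bm\rho(0)$.
The new operator has $\kappa_\infty=0$, so $\bm\rho_n$ is invariant for $\T^{(n)}(t)$, by the first
part of the proof and Step 1. We have $\bm\rho_n=\bm\rho$ on $[-n,n]$, and Gronwall's lemma gives
$|\bm\rho_n|\le C\bar\rho$ with $C$ independent of $n$. For $\f\in C_b$, the functions
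$\T^{(n)}(t)\f$ are uniformly bounded, and they converge pointwise to $\T(t)\f$ by the argument
used for \eqref{cauchy}. By dominated convergence, $\bm\rho\,dx\in\cI$.
\end{proof}

\subsection{Properties of systems of invariant measures}
Under \eqref{E}, the semigroup is quasi-compact in $X_W$.

\begin{prop}\label{prop-qc}
Assume \eqref{E} and let $0\le\delta<c_W$. Then $X_W=X^+\oplus X^-$, where $X^\pm$ are closed
invariant subspaces with the following properties:
\begin{enumerate}[\rm(i)]
\item $\dim X^+<\infty$, and $\T(t)=e^{tM}$ on $X^+$, where the eigenvalues of $M$ have real part
at least $-\delta$;
\item $\|\T(t)\f\|_W\le Ce^{-\delta't}\|\f\|_W$ for $\f\in X^-$ and some $\delta'>\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $c\in(\delta,c_W)$ and $0\le\chi\in C_c^\infty(\Rd)$ with $\cF W-\chi W\le-cW$. Then
$\T_\chi(t)$ has norm at most $e^{-ct}$ in $X_W$. Let $\f\in C_c^\infty$ with $\|\f\|_W\le1$. The
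function $\uu=\T(\cdot)\f-\T_\chi(\cdot)\f$ vanishes at $t=0$ and satisfies
\[
|D_t\uu-\A\uu|=\chi|\T_\chi(\cdot)\f|\le C_0:=\sup\chi W .
\]
Lemma \ref{lem-comp}(ii) gives $|\uu|\le C_0te^{\beta t}$. For fixed $t>0$ the functions $\uu(t)$
are therefore uniformly bounded. They are equicontinuous on compact sets, by the interior estimates
applied to each of the two semigroups. Since $W$ blows up, they form a relatively compact subset of
$X_W$. Thus $\T(t)-\T_\chi(t)$ is compact, and we can apply (A3) to $e^{\delta t}\T(t)$.
\end{proof}

\begin{thm}\label{thm-class}
\begin{enumerate}[\rm(i)]
\item If \eqref{E} holds, then $m\le\dim\cI_W<\infty$, and $\dim\cI_W$ equals the dimension of the
space of fixed points of $\T(t)$ in $X_W$.
\item If \eqref{lyap} holds and $\theta_0=\kappa_\infty^2/(4c_*)<\frac12$, then the space
$\cI_{\varphi^\theta}$ is the same for all $\theta\in(\theta_0,1-\theta_0)$.
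\end{enumerate}
\end{thm}

\begin{proof}
(i) Since $C_b$ is dense in $X_W$, the space $\cI_W$ consists of the fixed points of the adjoint
semigroup. Take $\delta=0$ in Proposition \ref{prop-qc}. The fixed points of $\T(t)$ lie in $X^+$
and form $\ker M$. Those of $\T(t)^*$ vanish on $X^-$ and can be identified with $\ker M^*$. The two
kernels have the same dimension, and the first one contains the constants.

(ii) By Lemma \ref{lem-power}, part (i) applies to $W=\varphi^\theta$. The semigroups obtained for
different $\theta$ are consistent, because they agree on $C_b$. As $\theta$ increases,
$\cI_{\varphi^\theta}$ decreases, while the space of fixed points in $X_{\varphi^\theta}$ increases.
Their common dimension is therefore constant.
\end{proof}

\subsection{Asymptotic behaviour of the semigroup}

\begin{thm}\label{thm-conv}
Assume \eqref{E} and let $0\le\delta<c_W$. The following conditions are equivalent.
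\begin{enumerate}[\rm(a)]
\item For every $\f\in C_c^\infty$, the function
$e^{\delta t}\big[(\T(t)\f)(x)-(\T(t)\f)(y)\big]$ tends to zero as $t\to+\infty$, locally in
measure in $\Rd\times\Rd$.
\item The space $\cI_W$ has a basis $\mm^1,\ldots,\mm^m$ with $\mu^i_j(\Rd)=\delta_{ij}$, and there
are $C>0$ and $\delta'>\delta$ such that
\[
\big|(\T(t)\f)_i(x)-\langle\mm^i,\f\rangle\big|\le Ce^{-\delta't}\|\f\|_WW(x)
\]
for all $\f\in X_W$, $t>0$, $x\in\Rd$ and $i=1,\ldots,m$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $P$ be the projection onto $X^+$ along $X^-$. Then
$P(C_c^\infty)=X^+$, because it is a dense subspace of a finite-dimensional space. By
Proposition \ref{prop-qc}(ii), the convergence in (a) holds for every $\f\in X^+$.

The map $\f\mapsto\f(x)-\f(y)$ identifies $X^+/\Rm$ with a finite-dimensional space of continuous
functions, on which local convergence in measure is the usual convergence. So
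$e^{\delta t}e^{tM}$ tends to zero on $X^+/\Rm$. By Proposition \ref{prop-qc}(i), this is possible
only if $X^+=\Rm$. Hence $P\f=\sum_i\langle\mm^i,\f\rangle\e_i$ for some $\mm^i\in X_W^*$. The
identities $P\T(t)=\T(t)P=P$ and $P\e_j=\e_j$ show that $\mm^i\in\cI_W$ and
$\mu^i_j(\Rd)=\delta_{ij}$. These systems form a basis by Theorem \ref{thm-class}(i), and the
estimate is Proposition \ref{prop-qc}(ii).
\end{proof}

Under \eqref{lyap}, the scalar operator $\cA$ has a unique invariant probability measure $\mu$,
which is equivalent to the Lebesgue measure \cite{Has,Lor}. We say that $\cA$ satisfies the
Poincar\'e inequality with constant $\lambda_1>0$ if
\begin{equation}\label{poincare}
\lambda_1\int\Big(f-\int f\,d\mu\Big)^2d\mu\le\int\Gamma(f)\,d\mu
\end{equation}
for every bounded, locally Lipschitz continuous function $f$. No symmetry of $\cA$ is required.

\begin{thm}\label{thm-gap}
Conditions \eqref{E} and {\rm(b)} hold in each of the following cases.
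\begin{enumerate}[\rm(i)]
\item {\rm(S1)}, {\rm(S2)} and {\rm(S4)} hold with $\xi>0$. Here one can take
$W=\sqrt{1+|x|^2}$ and any $\delta\in[0,|\sigma_{p_0}|)$.
\item \eqref{lyap} and \eqref{poincare} hold, and $\bar\kappa:=\sup\kappa<\sqrt{\lambda_1}$. Here
$\delta=0$ and $W$ is a suitable weight.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition \ref{prop-AAL}, condition (S3) holds and $c_W\ge|\sigma_{p_0}|$. Under
(S1)--(S4), \cite[Proposition 2.8]{AAL} with $p=2$ gives
$\|J_x\T(t)\f\|_\infty\le e^{\sigma_{p_0}t}\|J\f\|_\infty$ for $\f\in C^1_b$. This implies (a).

(ii) We use repeatedly that $\int\cA\zeta\,d\mu=0$ for compactly supported $\zeta$ of class
$C^{1,1}$. This follows by mollification from the case of smooth $\zeta$.

\emph{Step 1.} We improve the Lyapunov function. Fix a ball $K$ with $\mu(K)\ge\frac78$, and
$0\le\chi\in C_c^\infty(\Rd)$ with $\chi\ge2\lambda_1$ on $K$. Let $\nu_n$ be the principal Dirichlet
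eigenvalue of $\chi-\cA$ in $\Omega_n$. Let $\phi_n$ be the positive eigenfunction with
$\phi_n(0)=1$, extended by zero. We have
$(\int\phi_nd\mu)^2\le2\int_K\phi_n^2d\mu+\frac14\int\phi_n^2d\mu$. Together with
$\int\cA(\phi_n^2)d\mu=0$ and \eqref{poincare}, this gives
\[
\nu_n\int\phi_n^2\,d\mu=\int\big(\Gamma(\phi_n)+\chi\phi_n^2\big)d\mu
\ge\frac34\lambda_1\int\phi_n^2\,d\mu .
\]
So $\nu_n$ decreases to some $\nu\ge\frac34\lambda_1$. By Harnack's inequality and the interior
estimates, a subsequence of $(\phi_n)$ converges to a function $\phi>0$ with
$\cA\phi=(\chi-\nu)\phi$ in $\Rd$.

Choose $R$ such that $\chi=0$ and $\cA\varphi<0$ outside $\Omega_R$. There
$\cA(\phi+\eps\varphi)<0$, so the minimum of $\phi+\eps\varphi$ over $\{|x|\ge R\}$ is attained on
$\partial\Omega_R$. Letting $\eps\to0$ we see that $\inf\phi>0$. Hence
$\tilde\varphi=C\phi^{3/4}\varphi^{1/4}$ blows up at infinity, and $\tilde\varphi\ge1$ if $C$ is
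large. By concavity of the geometric mean, outside $\Omega_R$ we have
\[
\frac{\cA\tilde\varphi}{\tilde\varphi}\le\frac34\,\frac{\cA\phi}{\phi}
+\frac14\,\frac{\cA\varphi}{\varphi}\le-\frac9{16}\lambda_1 .
\]
Since $\bar\kappa^2<\frac98\lambda_1$, Lemma \ref{lem-power} gives \eqref{E} with
$W=\sqrt{\tilde\varphi}$.

\emph{Step 2.} We claim that $\int\cA z\,d\mu\le0$ whenever $0\le z\in C^2(\Rd)$ is bounded and
$\cA z$ is bounded from below. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,-2]$ and
$\Phi'=1$ on $[-1,\infty)$. Then $\Phi(z-\eps\varphi)$ has compact support, so
\[
0=\int\cA\big(\Phi(z-\eps\varphi)\big)d\mu\ge\int\Phi'(z-\eps\varphi)\,\cA z\,d\mu-\eps|a_*| .
\]
The claim follows from Fatou's lemma as $\eps\to0$.

\emph{Step 3.} Let $\f\in C_c^\infty$, $\uu=\T(t)\f$ and $\vv=\uu-\int\uu\,d\mu$. By \eqref{dynkin},
$D_t\uu$ is bounded on bounded time intervals. By the Cauchy--Schwarz inequality,
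\[
\tfrac12\cA|\vv|^2\ge\Gamma(\uu)+\langle\vv,D_t\uu\rangle-\bar\kappa|\vv|\,\Gamma(\uu)^{1/2}.
\]
So Step 2 applies to $z=|\vv|^2$. It shows that $\mathcal E:=\int\Gamma(\uu)d\mu$ is finite and,
with norms in $L^2(\mu)$, that
\[
\frac12\frac{d}{dt}\|\vv\|^2\le-\mathcal E+\bar\kappa\|\vv\|\sqrt{\mathcal E}
\le-\Big(1-\frac{\bar\kappa}{\sqrt{\lambda_1}}\Big)\mathcal E
\le-\big(\lambda_1-\bar\kappa\sqrt{\lambda_1}\big)\|\vv\|^2 .
\]
Thus $\vv$ tends to zero in $L^2(\mu)$, which implies (a) with $\delta=0$.
\end{proof}

\section{Optimality of the thresholds}\label{sect-4}

\subsection{Existence}
The next theorem shows that the constant $\tau(d,m)$ cannot be increased, and that the inequality
in \eqref{threshold} must be strict. The main case is $d=2$. There the coupling is tuned to two
angular modes, in which it leaves no integrable solution at infinity. A small perturbation near the
origin then forces any nonzero invariant density to contain one of these modes.

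\begin{thm}\label{thm-sharp}
For every $d,m\ge1$ there is an operator \eqref{op} with smooth coefficients and $Q\ge I$ such that
\eqref{lyap} holds, $\kappa^2\le\tau(d,m)c_*$ everywhere, and $\cI=\{0\}$.
\end{thm}

\begin{proof}
All the operators below satisfy $\kappa\le2$. By Lemma \ref{lem-power} they satisfy
Hypotheses \ref{hyp}, with $\beta\le1$.

\emph{Step 1: $d=1$.} Take $\cA=D_x^2-2\tanh x\,D_x$, $B=2\tanh x\,I$ and $\varphi=\cosh x$. Then
$\cA\varphi\le2-\varphi$, so $c_*=1$. Since $\A=D_x^2$, equation \eqref{ode} reads $\bm\rho'=0$, and
$\cI=\{0\}$.

\emph{Step 2: a scalar operator in the plane.} Let $(r,\vartheta)$ be polar coordinates. Let $\ell$
be a smooth function with $\ell(r)=r$ on $(0,2]$, and with $\ell\ge\sqrt2$ and $\ell'\le1$ on
$[2,\infty)$. For $r\ge2$ set
\[
g=2\sqrt{1-\ell^{-2}}\in[\sqrt2,2),\qquad
Z=\exp\Big(\frac12\int_2^rg\Big),\qquad
p=\frac1g\exp\Big(-\int_2^r\frac2g\Big).
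\]
Extend $p$ to a smooth positive function on $(0,\infty)$ with $p(r)=r$ on $(0,1]$. Since
$g^2+4\ell^{-2}=4$, for $r\ge2$ we have
\begin{equation}\label{pZ}
pZ=\frac1g\exp\Big(-\int_2^r\frac{2}{g\ell^2}\Big),\qquad
pZ^2=\frac1g\exp\int_2^r\Big(g-\frac2g\Big).
\end{equation}
Using $Z'=gZ/2$, we deduce
\begin{equation}\label{Zeq}
(pZ')'=-p\ell^{-2}Z,\qquad \big(p(Z^2)'\big)'=(g^2-2)\,pZ^2 .
\end{equation}
We choose $\ell$ so that
\begin{equation}\label{diverge}
\int_2^\infty pZ\,dr=\infty,\qquad\int_2^\infty\frac{dr}{pZ^2}=\infty .
\end{equation}
To do so, we alternate two kinds of intervals, joined by smooth transitions. On the first kind,
$\ell'=1$. The integral of $\ell^{-2}$ over such an interval is at most $1$, so by \eqref{pZ} the
function $pZ$ has there a positive lower bound which does not depend on the length. On the second
kind, $\ell=\sqrt2$, so $g=\sqrt2$ and $pZ^2$ is constant. We take each interval, in turn, so long
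that it contributes at least $1$ to the corresponding integral in \eqref{diverge}.

The operator
\[
\cA_0=p^{-1}D_r(pD_r)+\ell^{-2}D_\vartheta^2
\]
is the Laplacian in $\Omega_1$, and it is symmetric with respect to $d\nu=p\,dr\,d\vartheta$. Its
diffusion matrix has the eigenvalues $1$ and $r^2/\ell^2\ge1$.

\emph{Step 3: the angular modes.} For a smooth function $\sigma:[0,\infty)\to[-1,1]$ which vanishes
on $[0,3]$, consider the equations
\begin{equation}\label{mode}
(py')'=p\ell^{-2}(k^2-2\sigma k)\,y,\qquad k\in\mathbb Z .
\end{equation}
Call a solution \emph{integrable} if $\int_1^\infty p|y|\,dr<\infty$. We prove two facts.

First, \emph{if $k^2-2\sigma k\ge0$ everywhere, then every integrable solution satisfies}
\begin{equation}\label{robin}
{\rm Re}\big(\overline{y(1)}\,y'(1)\big)\le0 .
\end{equation}
It suffices to consider a real solution with $y(1)>0$ and $y'(1)>0$, and to show that it is not
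integrable. Such a solution stays positive and $py'$ is nondecreasing, so $y\ge c\int_2^r1/p$ for
some $c>0$. Put $J=\int_2^r2/g$. Since $J'\le g$, we have $1/p=ge^J\ge(e^J)'$. Hence
$py\ge c(1-e^{-J})/g$, which is not integrable.

Second, \emph{$\sigma$ can be chosen so that for $k=\pm1$ the only integrable solution is zero.}
Suppose that $\sigma=k=\pm1$ on a half-line. By \eqref{Zeq}, the solutions there are
$Z\big(c_1+c_2\int_2^r1/(pZ^2)\big)$. By \eqref{diverge}, a nonzero solution eventually satisfies
$|y|\ge cZ$ with $c>0$, and it is not integrable. We now define $\sigma$ inductively, starting from
$r_0=3$. Given $\sigma$ on $[0,r_n]$, constant near $r_n$, continue it smoothly so that
$\sigma=(-1)^n$ on $[r_n+1,\infty)$. For $k=(-1)^n$, no nonzero solution is integrable. By
compactness of the unit sphere of Cauchy data, there is $r_{n+1}>r_n+2$ such that
\[
\int_1^{r_{n+1}}p|y|\,dr>n\quad\text{for all solutions with }|y(1)|^2+|y'(1)|^2=1 .
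\]
We keep $\sigma$ on $[0,r_{n+1}]$ and repeat. The resulting function has the required property.

\emph{Step 4: the operator for $d=2$ and $m=3$.} Identify $\R^3$ with $\C\times\R$, and write
$\partial=D_1-iD_2$, $\bar\partial=D_1+iD_2$. Fix a nonzero $\chi\in C_c^\infty(\Omega_{1/2})$ with
$0\le\chi\le1$. For a small $\eps>0$ define
\[
\A(u,z)=\Big(\cA_0u-2i\sigma\ell^{-2}D_\vartheta u+\eps\chi\,\partial u,\ \
\cA_0z+\eps\chi\,{\rm Re}\,\bar\partial u\Big).
\]
Let $0\le\eta\le1$ be a smooth function of $r$, equal to $0$ for $r\le\frac52$ and to $1$ for
$r\ge3$. We write $\A$ in the form \eqref{op} with $\cA=\cA_0-\eta gD_r$. For $r\ge2$, the
principal part is $D_r^2+(\ell^{-1}D_\vartheta)^2$, and the coupling is $\eta gD_r$ on all components
plus $-2i\sigma\ell^{-1}(\ell^{-1}D_\vartheta)$ on $u$. So $\kappa^2\le g^2+4\ell^{-2}=4$ there. For
$r\le2$ we have $\kappa\le C\eps\le2$.

Let $\varphi\ge1$ be smooth and equal to $Z^2$ for $r\ge3$. By \eqref{Zeq},
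$\cA\varphi=(g^2-2)\varphi-g^2\varphi=-2\varphi$ for $r\ge3$. Thus \eqref{lyap} holds with $c_*=2$,
and $\kappa^2\le2c_*$.

\emph{Step 5: $\cI=\{0\}$.} Let $(v,w)\in L^1(\nu;\C\times\R)$ be the density of an element of
$\cI$ with respect to $\nu$. It solves the adjoint elliptic system, so it is smooth. Testing with
$(0,z)$ gives $\cA_0w=0$. Testing with $(u,0)$ and $(iu,0)$ gives
\begin{equation}\label{weak}
\int\big(\cA_0u-2i\sigma\ell^{-2}D_\vartheta u\big)\bar v\,d\nu
=-\eps\int\chi\,(\bar v\,\partial u+w\,\bar\partial u)\,dx,\qquad u\in C_c^\infty(\R^2;\C).
\end{equation}
Hence the Fourier coefficients $v_k(r)$ of $v$ are integrable solutions of \eqref{mode} for
$r>\frac12$. Those of $w$ are integrable solutions of \eqref{mode} with $\sigma=0$. By Step 3,
$v_1$ and $v_{-1}$ vanish for $r>\frac12$. All the other coefficients of $v$, and all those of $w$,
satisfy \eqref{robin}. Therefore
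\begin{equation}\label{bdry}
{\rm Re}\int_{\partial\Omega_1}v\,D_r\bar v\le0,\qquad\int_{\partial\Omega_1}w\,D_rw\le0 .
\end{equation}
Since $w$ is harmonic in $\Omega_1$, the second inequality shows that it is constant there.

By \eqref{weak}, $v$ is harmonic for $\frac12<r<1$, and every
$u\in C^\infty(\overline{\Omega_1};\C)$ satisfies
\begin{equation}\label{disc}
\int_{\Omega_1}\nabla u\cdot\nabla\bar v\,dx-\int_{\partial\Omega_1}u\,D_r\bar v
=\eps\int\chi\,(\bar v\,\partial u+w\,\bar\partial u)\,dx .
\end{equation}
Take the harmonic functions $u=x_1\pm ix_2$. The left-hand side of \eqref{disc} becomes
$\int_{\partial\Omega_1}(\bar v\,D_ru-u\,D_r\bar v)$, which is zero because $v_{\pm1}=0$. The two
choices of sign give $\int\chi v\,dx=0$ and $\int\chi w\,dx=0$. So $w=0$ in $\Omega_1$. Moreover,
Poincar\'e's inequality gives $\|v\|\le C_\chi\|\nabla v\|$ in $L^2(\Omega_1)$, with $C_\chi$
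depending only on $\chi$. Now take $u=v$ in \eqref{disc} and use \eqref{bdry}:
\[
\|\nabla v\|^2\le\sqrt2\,\eps\,\|v\|\,\|\nabla v\|\le\sqrt2\,\eps\,C_\chi\|\nabla v\|^2 .
\]
If $\sqrt2\,\eps C_\chi<1$, then $v=0$ in $\Omega_1$. By uniqueness for \eqref{mode}, all the Fourier
coefficients of $v$ and $w$ vanish identically.

For $m=2$ we delete the component $z$, and the same proof applies with $w=0$. For $m\ge4$ we take a
direct sum of blocks of sizes $2$ and $3$. This changes neither $\cA$ nor the bound on $\kappa$.

\emph{Step 6: higher dimensions.} Let $\A'$ be the operator just constructed on $\R^{d'}$, where
$d'=1$ if $m=1$ and $d'=2$ if $m\ge2$. Let $\T'(t)$ be its semigroup and $\varphi'$ its Lyapunov
function. For $d>d'$ and $y\in\R^{d-d'}$, set
\[
\A=\A'+2\,\mathcal C,\qquad\mathcal C=\Delta_y-(1+|y|^2)\langle y,\nabla_y\rangle .
\]
Then $\kappa\le2$, and \eqref{lyap} holds for $\varphi'+|y|^2$ with the same $c_*$.

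Let $S(t)$ be the Markov semigroup of $\mathcal C$. Consider two solutions of the associated
stochastic equation, driven by the same Brownian motion. Since
$\langle|y|^2y-|y'|^2y',y-y'\rangle\ge\frac14|y-y'|^4$, their squared distance $\Theta$ satisfies
$\Theta'\le-2\Theta-\Theta^2/2$. Hence $\Theta(t)\le4/(e^{2t}-1)$, whatever the starting points.
Thus, for $\zeta\in C_c^\infty(\R^{d-d'})$, the function
$\zeta_t=S(2t)\zeta-(S(2t)\zeta)(0)$ satisfies $\|\zeta_t\|_\infty\le Ce^{-2t}$ for $t\ge1$.

By uniqueness, $\T(t)(\f\otimes\zeta)=\T'(t)\f\otimes S(2t)\zeta$. Let $\mm\in\cI$. Its marginal on
$\R^{d'}$ is invariant for $\T'(t)$, so it is zero. Therefore, for bounded continuous $\f$,
\[
|\langle\mm,\f\otimes\zeta\rangle|=|\langle\mm,\T'(t)\f\otimes\zeta_t\rangle|\le Ce^te^{-2t},
\qquad t\ge1 .
\]
Letting $t\to+\infty$ we conclude that $\mm=0$.
\end{proof}

\begin{rmk}
For $d=2\le m$, the example can be placed within the class (S1)--(S3) of \cite{AAL}. Replace $r$ by
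$\tilde r=\exp\int_1^r\ell^{-1}$. This changes neither $\kappa$ nor \eqref{lyap}, and the diffusion
matrix becomes $(\tilde r/\ell)^2I$. Since $\ell'\le1$, we have $\tilde r/\ell\ge1$. The entries of
the matrices $B_k$ are then bounded by $2\sqrt{\lambda_Q}$.
\end{rmk}

\subsection{Moments and convergence}

\begin{example}\label{ex-moment}
Let $d=m=2$ and identify the target space with $\C$. Let $q>0$ be smooth, radial, constant near the
origin and equal to $|x|^2$ for $|x|\ge1$. Consider
\[
\A=\cA-2iD_\vartheta,\qquad\cA=q\Delta-b_0\langle x,\nabla\rangle .
\]
For large $b_0$, conditions (S1)--(S5) hold with $\psi=2|x|$, $\varphi=1+|x|^4$ and $\gamma=4$. The
operator $\A$ is symmetric with respect to the invariant measure $\mu$ of $\cA$, whose density is a
multiple of $|x|^{-b_0-2}$ for $|x|\ge1$.

The Frobenius method gives a smooth nonzero solution $v=f(r)e^{i\vartheta}$ of $\A v=0$. For
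$r\ge1$, the function $f$ is a combination of $r^{s_-}$ and $r^{s_+}$, where $s_-<s_+$ are the roots
of $s^2-b_0s+1=0$. Note that $b_0-s_+=s_->1/b_0$. So $v\mu$ is a finite measure, and it integrates
$|x|^{1/b_0}$. Let $\zeta_n(x)=\zeta(|x|/n)$ be the usual cut-off functions. For $u\in\bm D$,
\[
\int\langle\A u,\zeta_nv\rangle\,d\mu=\int\langle u,\A(\zeta_nv)\rangle\,d\mu=O(n^{s_+-b_0}).
\]
Hence $v\mu\in\cI$. In the same way, $e\mu\in\cI$ for every constant $e\in\C$.

Now take $\varphi=1+|x|^2$. By Theorem \ref{thm-gap}(i), $\cI_{\sqrt\varphi}=\{e\mu:e\in\C\}$, and
this space does not contain $v\mu$. So the classification in \cite[Theorem 3.5]{AAL} is false
without a moment condition. Moreover, for this $\varphi$ we have $c_*=2b_0-4$, $\kappa_\infty=2$ and
$\theta_0=1/(2b_0-4)$, while $v\mu$ integrates $\varphi^\theta$ for $\theta=1/(2b_0)$. As
$b_0\to\infty$, the ratio $\theta/\theta_0$ tends to $1$. Thus the lower endpoint $\theta_0$ in
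Theorem \ref{thm-class}(ii) cannot be replaced by $c\,\theta_0$ for any $c<1$.
\end{example}

\begin{example}\label{ex-sphere}
Let $d=2$, $m=3$, $q=\frac14(1+|x|^2)^2$ and $\cA=q\Delta$. This is the Laplace--Beltrami operator of
the unit sphere in stereographic coordinates. So $\mu$ is the normalized area, and \eqref{poincare}
holds with $\lambda_1=2$. A function equal to $\log|x|-|x|^{-1}$ for large $|x|$ satisfies
\eqref{lyap} with every $c_*$.

Let $\uu:\R^2\to\R^3$ be the inverse stereographic projection. Then $|\uu|=1$, $\cA\uu=-2\uu$ and
$\Gamma(\uu)=2$. For $s\ge1$ define $B_k\vv=s\,q\,\langle D_k\uu,\vv\rangle\,\uu$. Then
\[
\kappa^2\equiv s^2\lambda_1,\qquad\T(t)\uu=e^{2(s-1)t}\,\uu .
\]
For $s=1$ we get a nonconstant bounded fixed point, so Theorem \ref{thm-gap}(ii) fails when
$\bar\kappa^2=\lambda_1$. For $s>1$ the time averages of $\T(t)\uu$ diverge exponentially, although
Theorem \ref{thm-main} provides three independent systems of invariant measures.
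\end{example}

\appendix
\section{A priori estimates and a spectral decomposition}\label{app}
We collect the classical facts used above. In (A1) and (A2), Hypothesis \ref{hyp}(i) is assumed,
$\Omega'\Subset\Omega$ are balls, $\chi$ is a smooth scalar function and $d<p<\infty$.

\begin{enumerate}[\rm(A1)]
\item If the Dirichlet problem for $\chi-\A$ in $\Omega$ has only the trivial solution in
$C^{2+\alpha}(\overline\Omega)$, then for each $\f\in C^\alpha(\overline\Omega)$ the problem
$\chi\uu-\A\uu=\f$, $\uu|_{\partial\Omega}=0$, has a unique solution in
$C^{2+\alpha}(\overline\Omega)$, and $\|\uu\|_{W^{2,p}(\Omega)}\le C\|\f\|_{L^p(\Omega)}$. For every
$\uu\in W^{2,p}(\Omega)$,
\[
\|\uu\|_{W^{2,p}(\Omega')}\le C\big(\|\uu\|_{L^p(\Omega)}+\|\A\uu\|_{L^p(\Omega)}\big),
\]
and $\uu\in C^{2+\alpha}_{\rm loc}(\Omega)$ if $\A\uu\in C^\alpha_{\rm loc}(\Omega)$. These
statements follow from the scalar theory \cite[Chapters 6 and 9]{GT} and the Fredholm alternative,
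since the coupling is of lower order. For scalar operators we also use Harnack's inequality and the
principal Dirichlet eigenvalue, which decreases with the domain and has a positive eigenfunction in
$C^{2+\alpha}(\overline\Omega)$ \cite{Pin}.

\item For smooth initial data with compact support in $\Omega$, the Cauchy--Dirichlet problem for
$D_t\uu=\A\uu-\chi\uu$ has a classical solution. Every classical solution in $(0,t_1]\times\Omega$
satisfies
\[
\|\uu\|_{C^{1+\alpha/2,2+\alpha}([t_0,t_1]\times\overline{\Omega'})}
\le C\sup_{(0,t_1]\times\Omega}|\uu|,\qquad0<t_0<t_1 .
\]
See \cite[Chapters IV and VII]{LSU} and \cite[Theorem A.2]{AALT}.

\item Let $U(t)$ be a strongly continuous semigroup whose distance from the compact operators tends
to zero as $t\to+\infty$. Then the part of the spectrum of its generator in $\{{\rm Re}\,z\ge0\}$
consists of finitely many eigenvalues of finite algebraic multiplicity, and $U(t)$ decays
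exponentially on the complementary spectral subspace \cite[Theorem V.3.7]{EN}. On a real space we
apply this to the complexification; the spectral projection is then real.
\end{enumerate}

\end{document}
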